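\documentclass[11pt, twoside, letterpaper]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\D{\mathbb D}
\def\Pa{\mathbb P}
\def\Fcal{\mathcal F}
\def\Gcal{\mathcal G}
\def\Mcal{\mathcal M}
\def\E{\mathcal E}
\def\eps{\varepsilon}
\newcommand{\cadlag}{c\`{a}dl\`{a}g\ }
\newcommand{\indic}{\mathbb{I}}
\newcommand{\expec}{\mathbb{E}}

\begin{document}

\title[Max-continuous martingales under nonlinear expectations]{Characterization of max-continuous local martingales under nonlinear expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}

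\keywords{Honest time; predictable set; time of maximum; nonlinear expectation; Doob's maximal identity}

\begin{abstract}
Acciaio and Penner proved that non-negative local martingales with continuous running supremum, starting from one and vanishing at infinity, correspond bijectively, through their time of maximum, to the ends of predictable sets that avoid predictable stopping times. We show that this correspondence does not depend on the linearity of the expectation. It holds, in any filtration, for every time-consistent nonlinear expectation that is strictly monotone, continuous along monotone sequences and sensitive to large gains. None of these three conditions can be omitted. No convexity, translation invariance, domination or modulus of continuity is required. We also obtain a pathwise comparison theorem for the running suprema.
\end{abstract}

\maketitle

\section{Statement of the main result}
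\subsection{Set-up and notations}
Throughout, $(\Omega,\Fcal,{\bf F},\Pa)$ is a filtered probability space under the usual conditions, with ${\bf F}=(\Fcal_t)_{t\in\R_+}$ and $\Fcal=\bigvee_t\Fcal_t$. Relations between random variables hold almost surely, stopping times may be infinite, and $\inf\emptyset=\infty$. We put $X^*_t:=\sup_{s\le t}X_s$, and $X_\infty$ is the limit of $X$ at infinity. A random time $\rho$ is the \emph{end of a predictable set} if $\rho(\omega)=\sup\{t:(t,\omega)\in\Gamma\}$ with $\Gamma$ predictable. It \emph{avoids predictable stopping times} if $\Pa[\rho=T]=0$ for each such time $T$, the constants $0$ and $\infty$ included.

\begin{definition}\label{def.E}
A \emph{nonlinear expectation} is a family $\E$ of maps $\E_t:L^\infty(\Fcal)\to L^\infty(\Fcal_t)$, $t\in\R_+$, with the following properties.
\begin{enumerate}
\item[(E1)] $\E_t[\xi]=\xi$ if $\xi$ is $\Fcal_t$-measurable, and $\E_t[\indic_A\xi]=\indic_A\E_t[\xi]$ for all $\xi$ and $A\in\Fcal_t$ (\emph{locality}).
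\item[(E2)] $\E_s[\E_t[\xi]]=\E_s[\xi]$ for $s\le t$ (\emph{time consistency}).
\item[(E3)] If $\xi\le\eta$, then $\E_t[\xi]\le\E_t[\eta]$; if in addition $\E_0[\xi]=\E_0[\eta]$, then $\xi=\eta$ (\emph{strict monotonicity}).
\item[(E4)] $\E_0[\xi_n]\to\E_0[\xi]$ if $(\xi_n)$ is uniformly bounded and converges monotonically to $\xi$ (\emph{continuity}).
\item[(E5)] If $\E_0[k\indic_A]\le1$ for all $k>0$, then $\Pa[A]=0$ (\emph{sensitivity to large gains}).
\end{enumerate}
\end{definition}

Conditions (E1)--(E3) are those of the filtration-consistent expectations of Coquet, Hu, M\'emin and Peng \cite{CHMP}. Conditions of the type (E4), (E5) are used by Bayraktar and Yao \cite{BY}, who also assume translation invariance. If $\E$ is convex or positively homogeneous, (E5) follows from the other conditions, because $\E_0[k\indic_A]\ge k\E_0[\indic_A]$ for $k\ge1$.

Proposition~\ref{prop.basic} in the appendix shows that $t\mapsto\E_t[\xi]$ has a \cadlag version with limit $\xi$. Its value at a stopping time $T$ is written $\E_T[\xi]$, and (E1)--(E4) extend to stopping times. The processes $\E_\cdot[\xi]$ are the \emph{$\E$-martingales}. A process $L$ is a \emph{local $\E$-martingale} if the stopped processes $L^{T_n}$ are $\E$-martingales for some stopping times $T_n\uparrow\infty$. An \emph{$\E$-submartingale} is a bounded adapted \cadlag process $X$, with a limit at infinity, such that $X_S\le\E_S[X_T]$ for all stopping times $S\le T$. Supermartingales satisfy the opposite inequality. Our object of study is the class
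\[
\Mcal_0(\E):=\{L\text{ local $\E$-martingale}: L\ge0,\ L_0=1,\ L_\infty=0,\ L^*\text{ continuous}\}.
\]
When $\E_t=\expec[\,\cdot\,|\Fcal_t]$ we simply write $\Mcal_0$. This is the class of \cite{AP}, since continuity of $L^*$ makes a non-negative $L$ locally bounded.

\begin{definition}
The \emph{time of maximum} of $L\in\Mcal_0(\E)$ is $\rho_L:=\sup\{t>0:L_{t-}=L^*_{t-}\}$.
\end{definition}

\subsection{State of the art and main theorem}
In a filtration where all martingales are continuous, Nikeghbali and Yor \cite{NY} identified the times $\rho_L$, $L\in\Mcal_0$, as the honest times that avoid stopping times. Kardaras \cite{K} treated general filtrations, for martingales that do not jump while at their supremum. The whole of $\Mcal_0$ was described by Acciaio and Penner \cite{AP}.

\begin{theorem}[\cite{AP}]\label{thm.ap}
A random time $\rho$ equals $\rho_N$ for some $N\in\Mcal_0$ if and only if it is the end of a predictable set and avoids predictable stopping times. The process $N$ is then unique, and $\Pa[\rho>t|\Fcal_t]=N_t/N^*_t$.
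\end{theorem}

Later work has concentrated on the last formula. Song \cite{S} determined when an Az\'ema supermartingale has the form $U/U^*$ with $U^*$ possibly discontinuous. Li \cite{Li} represented all finite honest times by means of optional supermartingales. All these results concern the linear expectation, and they rest on dual projections and stochastic calculus.

For nonlinear expectations, the Doob--Meyer decompositions of \cite{CHMP,Cohen,Zheng} replace part of this calculus, but they are obtained under domination hypotheses. We know of no nonlinear version of Theorem~\ref{thm.ap}, even under such hypotheses. Our result needs none.

\begin{theorem}\label{thm.main}
Let $\E$ be a nonlinear expectation and $\rho$ a random time. These two conditions are equivalent:
\begin{enumerate}
\item[(I)] $\rho=\rho_L$ for some $L\in\Mcal_0(\E)$;
\item[(II)] $\rho$ is the end of a predictable set and avoids predictable stopping times.
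\end{enumerate}
When they hold, $L$ is unique, $L_{\rho-}=L^*_\infty$, and for every stopping time $T$
\begin{equation}\label{eq.rep}
L_T=\E_T\big[L^*_T\,\indic_{\{\rho>T\}}\big].
\end{equation}
Moreover, let $\E'$ be a nonlinear expectation with $\E_t\le\E'_t$ for all $t$, and let $L'\in\Mcal_0(\E')$ correspond to the same $\rho$. Then $(L')^*\le L^*$.
\end{theorem}

If $L^*_T$ is unbounded, \eqref{eq.rep} is read on each set $\{L_T^*\le k\}\in\Fcal_T$, with $L_T^*\wedge k$ in place of $L_T^*$.

\begin{remark}
\emph{1.} Condition (II) does not involve $\E$, so all the classes $\Mcal_0(\E)$ are in canonical bijection. If $\E$ is positively homogeneous, \eqref{eq.rep} reads $\E_t[\indic_{\{\rho>t\}}]=L_t/L_t^*$. In particular Theorem~\ref{thm.ap} is the linear case. We use its existence part, once, to define a time change.

\emph{2.} Definition~\ref{def.E} covers Peng's $g$-expectations \cite{Peng} with a Lipschitz driver $g(t,y,z)$ satisfying $g(t,y,0)=0$, continued linearly after their finite horizon. For trivial $\Fcal_0$, it covers the upper and lower expectations over a weakly compact set of strictly positive densities that is stable under pasting. It also covers $\varphi^{-1}(\expec[\varphi(\xi)|\Fcal_t])$ for every increasing homeomorphism $\varphi$ of $\R$. The last example shows that $\E$-martingales need not be semimartingales. Expectations built on mutually singular measures are outside our setting.

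\emph{3.} Condition (E5) is used only to rule out an explosion of $L$. The implication (I)$\Rightarrow$(II), formula \eqref{eq.rep}, uniqueness and comparison hold without it.
\end{remark}

\begin{example}
A totally inaccessible stopping time $\tau$ with $0<\tau<\infty$ satisfies (II), and \eqref{eq.rep} gives $L=L^*\indic_{[0,\tau)}$. Hence there is exactly one adapted continuous non-decreasing process $K$, with $K_0=1$ and constant after $\tau$, for which $K\indic_{[0,\tau)}$ is a local $\E$-martingale. Thus $\tau$ has a unique multiplicative compensator under every nonlinear expectation.
\end{example}

\begin{example}\label{ex.sharp}
The theorem fails if strictness in (E3), or (E4), or (E5) is omitted. In each case below all the other conditions hold.

\emph{Strictness.} Let $B$ be a Brownian motion and $C$ an independent event of probability $1/2$. Let $\Fcal_t$ be trivial for $t<1$, and generated by $C$ and $(B_s)_{s\le t-1}$ for $t\ge1$. Put $\E_t[\xi]=\expec[\xi|C]\vee\expec[\xi|C^c]$ for $t<1$, and $\E_t[\xi]=\expec[\xi|\Fcal_t]$ for $t\ge1$. Let $L_t=1$ for $t<1$ and $L_t=\indic_C\exp(B_{t-1}-(t-1)/2)$ for $t\ge1$. Then $L\in\Mcal_0(\E)$, but $\rho_L=1$ on $C^c$.

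\emph{Continuity.} Let $\bf F$ be generated by $\indic_{[\tau,\infty)}$, where $\tau$ is standard exponential. Then $\tau$ satisfies (II). Put $\E_t[f(\tau)]=f(\tau)$ on $\{\tau\le t\}$, and
\[
\E_t[f(\tau)]=\frac{\int_t^\infty f(x)e^{-x}dx+\indic_{\{t<1\}}\operatorname*{ess\,lim\,sup}_{x\uparrow1}f(x)}{e^{-t}+\indic_{\{t<1\}}}\quad\text{on }\{\tau>t\}.
\]
Any $L\in\Mcal_0(\E)$ is constant, hence zero, on $[\tau,\infty)$, and deterministic before $\tau$. The martingale property forces $L_t=2/(e^{-t}+\indic_{\{t<1\}})$ for $t<\tau$. Then $L^*$ jumps at time $1$ on $\{\tau>1\}$, so $\Mcal_0(\E)$ is empty.

\emph{Sensitivity.} In a Brownian filtration let $\E_t[\xi]=-\log\expec[e^{-\xi}|\Fcal_t]$. For $L\in\Mcal_0(\E)$, the process $1-e^{-L}$ would be a non-zero bounded martingale with limit zero. Again $\Mcal_0(\E)$ is empty, although times satisfying (II) exist.
\end{example}

\section{Proof of Theorem~\ref{thm.main}}
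Section~\ref{sect.doob} contains the direct implication. Section~\ref{sect.clock} reduces the converse to compensating a single exponential jump. That problem is solved in Sections~\ref{sect.min}--\ref{sect.sol}, and the proof is completed in Section~\ref{sect.proof}.

As in Rao's proof \cite{Rao} of the Doob--Meyer theorem, we first compensate along a grid. Weak limits do not preserve the $\E$-martingale property, so we pass to the limit through minima of the discrete solutions. Proving uniqueness by showing that the minimum of two solutions is a solution is a familiar method for one-dimensional stochastic equations; see \cite{LG}. In place of the local times used there, we move from one martingale to another by \emph{waiting} at a constant level. Proposition~\ref{prop.basic}(a),(b) will be used without further mention.

\subsection{A nonlinear maximal identity}\label{sect.doob}
Let $L\in\Mcal_0(\E)$, $k\ge1$ and $\tau_k:=\inf\{t:L_t>k\}$. Continuity of $L^*$ gives $L^{\tau_k}\le k$ and $L_{\tau_k}=k\indic_{\{L^*_\infty>k\}}$. By localization and bounded convergence,
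\begin{equation}\label{eq.doob}
L^{\tau_k}=\E_\cdot\big[k\indic_{\{L^*_\infty>k\}}\big].
\end{equation}
At time $0$ this is the analogue of Doob's maximal identity. It also shows that $L^*_\infty$ determines $L$.

\begin{lemma}\label{lem.direct}
Let $L\in\Mcal_0(\E)$ and $\rho=\rho_L$. Then:
\begin{itemize}
\item[(a)] $\rho=\inf\{t:L^*_t=L^*_\infty\}$, $L_{\rho-}=L^*_\infty$, and \eqref{eq.rep} holds;
\item[(b)] for a stopping time $T$, the events $\{L_T=L^*_T\}$ and $\{\Pa[\rho>T|\Fcal_T]=1\}$ coincide;
\item[(c)] $\rho$ satisfies {\rm(II)}.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\gamma:=\inf\{t:L_t^*=L^*_\infty\}$, which is finite because $L_\infty=0$. By \eqref{eq.doob} and locality, $L_T=\E_T[\kappa\indic_{\{L^*_\infty>\kappa\}}]$ on $\{L^*_T\le\kappa\}$ for each $\Fcal_T$-measurable $\kappa\ge1$ with finitely many values. Letting $\kappa$ decrease to $L^*_T\wedge k$, we obtain \eqref{eq.rep} with $\gamma$ in place of $\rho$. Strict monotonicity gives (b) for $\gamma$. In particular $\gamma>0$. Since $L^*$ is continuous and first reaches its final value at $\gamma$, we have $L_{\gamma-}=L^*_\infty$, and so $\gamma\le\rho$.

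We claim that, for stopping times $S_n\uparrow S$,
\begin{equation}\label{eq.claim}
L_{S_n}\to L^*_S\text{ on }\{S<\infty\}\quad\Longrightarrow\quad\gamma>S\text{ on }\{S<\infty\}.
\end{equation}
Indeed, let $X=L^{\tau_k}$ and $\xi=\lim_nX_{S_n}$. On $\{S\le\tau_k,\,S<\infty\}$ we have $\xi=L_S^*\ge X_S$, and elsewhere $\xi=X_S$. As $\E_0[\xi]=1=\E_0[X_S]$, we get $\xi=X_S$. Letting $k\to\infty$ shows that $L_S=L^*_S$ on $\{S<\infty\}$, and (b) for $\gamma$ proves the claim.

For rational $q$, apply \eqref{eq.claim} to $S_n=\inf\{t\ge q:L^*_t-L_t\le1/n\}$. On $\{\rho>q\}$ the limit $S$ is finite, so $\gamma>q$ there. Thus $\rho=\gamma$, which proves (a) and (b).

By definition $\rho$ is the end of a predictable set, and we have seen that $0<\rho<\infty$. Let $T$ be predictable. Its restriction $S$ to $\{0<T<\infty,\ L_{T-}=L^*_{T-}\}\in\Fcal_{T-}$ is predictable, and \eqref{eq.claim} applies to a sequence announcing $S$. On $\{\rho=T\}$ we have $S=\rho<\infty$, so this event is null.
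\end{proof}

\begin{lemma}\label{lem.flat}
Let $L\in\Mcal_0(\E)$ and $N\in\Mcal_0(\E')$, for two nonlinear expectations, have the same time of maximum $\rho$. Then $L^*$ and $N^*$ have the same intervals of constancy.
\end{lemma}

\begin{proof}
For rational $q$ let $T:=\inf\{t\ge q:N_t>N^*_q\}$. On $\{T<\infty\}=\{\rho>q\}$ we have $N_T=N^*_T$, hence $L_T=L^*_T$ by Lemma~\ref{lem.direct}(b). With $\tau_k$ as in \eqref{eq.doob}, it follows that
\[
L_{T\wedge\tau_k}\ge L^*_q\indic_{\{\rho>q\}}\quad\text{on }\{L^*_q\le k\}.
\]
On that set $\E_q$ maps both sides to $L_q$, so they are equal. Letting $k\to\infty$ gives $L^*_T=L^*_q$ on $\{\rho>q\}$, and this equality is trivial on $\{\rho\le q\}$. Thus $N^*_t=N^*_q$ implies $L^*_t=L^*_q$ for $t\ge q$. Symmetry and continuity finish the proof.
\end{proof}

\subsection{Reduction to an exponential time}\label{sect.clock}
From now on $\rho$ satisfies (II), and $N\in\Mcal_0$ is given by Theorem~\ref{thm.ap}. Set
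\[
\zeta:=\log N^*_\infty,\qquad\sigma_t:=\inf\{s:N_s>e^t\},\qquad\Gcal_t:=\Fcal_{\sigma_t}.
\]
The process $\sigma$ is right-continuous and $\{\sigma_t<\infty\}=\{\zeta>t\}$. So $(\Gcal_t)$ satisfies the usual conditions and generates $\Fcal$, and $\zeta$ is a $(\Gcal_t)$-stopping time. By \eqref{eq.doob} for $N$, the process $e^t\indic_{\{\zeta>t\}}$ is an ordinary $(\Gcal_t)$-martingale of mean one. Therefore $\zeta$ is standard exponential and $\indic_{\{\zeta\le t\}}-t\wedge\zeta$ is a martingale. Equivalently,
\begin{equation}\label{eq.comp}
\expec[H_\zeta]=\expec\Big[\int_0^\zeta H_t\,dt\Big]\quad\text{for every $(\Gcal_t)$-predictable }H\ge0.
\end{equation}
The family $(\E_{\sigma_t})$ is a nonlinear expectation for $(\Gcal_t)$. \emph{Until the end of Section~\ref{sect.sol} we work in this filtration and write $\E_t$ for $\E_{\sigma_t}$.}

Fix $k>1$. A \emph{curve} is an adapted, right-continuous, non-decreasing process with values in $[1,k]$.

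\begin{definition}
Let $K$ be a curve and $\theta:=\inf\{t:K_t=k\}\wedge\zeta$. Suppose that $K_0=1$, and that $K$ is continuous on $[0,\zeta)$ and strictly increasing on $[0,\theta)$. We call $K$ a \emph{$k$-solution} (resp.\ \emph{$k$-subsolution}) if $K\indic_{[0,\zeta)}$ stopped at $\theta$ is an $\E$-martingale (resp.\ $\E$-submartingale).
\end{definition}

\begin{proposition}\label{prop.sol}
A $k$-solution exists. If $K$ is a $k$-solution and $J$ is a $k$-subsolution, then $K\le J$ on $[0,\zeta)$. In particular the $k$-solution is unique on $[0,\zeta)$.
\end{proposition}

\subsection{Minima of approximate solutions}\label{sect.min}
For a curve $K$, a process $X\ge0$, and numbers $y<k$ and $\eta>0$, put
\begin{align*}
d(X,K)&:=\sup_{t<\zeta}|X_t-K_t|+(k-K_{\zeta-})\sup_{t\ge\zeta}X_t,\qquad
\Delta(K):=\sup_{0<t<\zeta}(K_t-K_{t-}),\\
w(K,y,\eta)&:=\sup\{t-s:\ s\le t<\zeta,\ K_t\le y,\ K_t-K_s\le\eta\}\qquad(\sup\emptyset:=0).
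\end{align*}
Thus $d(X,K)$ is small if $X$ is close to $K$ before $\zeta$, and close to zero afterwards unless $K$ has come near $k$. The quantity $w\le\zeta$ measures how long $K$ can stay almost constant.

\begin{definition}
A sequence of curves $(K^n)$ is \emph{admissible} if:
\begin{enumerate}
\item[(A1)] there are $[0,k]$-valued $\E$-submartingales $X^n$ with $X^n_0=1$ and $d(X^n,K^n)\to0$ in probability;
\item[(A2)] $\Delta(K^n)\to0$ in probability;
\item[(A3)] $\lim_{\eta\downarrow0}\limsup_n\expec[w(K^n,y,\eta)]=0$ for every $y<k$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem.min}
If $(K^{1,n})$ and $(K^{2,n})$ are admissible, so is $(K^{1,n}\wedge K^{2,n})$.
\end{lemma}

\begin{proof}
We omit the index $n$, and write $M=K^1\wedge K^2$. Each of $\Delta(M)$ and $w(M,y,\eta)$ is at most the larger of the corresponding quantities for $K^1$ and $K^2$. So only (A1) needs proof. Let $X^1,X^2$ be given by (A1), and let $\eps$ be the largest of the variables $d(X^i,K^i)$ and $\Delta(K^i)$, $i=1,2$. Then $\eps\to0$ in probability.

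\emph{Step 1: switching by waiting.} For $\delta\in(0,1]$ we define a process $X^\delta$, which starts by following $X^1$. Suppose that it follows $X^i$ from time $U$ on, and let $j$ be the other index. Put
\[
S:=\inf\{t\in[U,\zeta):K^i_t-K^j_t\ge\delta\},\quad c:=X^i_S,\quad R:=\inf\{t\in[S,\zeta):X^j_t\ge c\}.
\]
Then $X^\delta$ equals $X^i$ on $[U,S)$, equals $c$ on the \emph{waiting period} $[S,R)$, and follows $X^j$ from time $R$ on. Between the starting points of consecutive waiting periods, $K^1-K^2$ changes by at least $2\delta$. Its total variation is at most $2(k-1)$, so there are at most $k/\delta$ waiting periods.

By locality and time consistency, an $\E$-submartingale remains one if we stop it, or if we replace it from a stopping time on by another which is at least as large at that time. Hence $X^\delta$ is a $[0,k]$-valued $\E$-submartingale with $X_0^\delta=1$.

\emph{Step 2: pathwise bounds on $\{\eps<\delta/3\}$.} We show by induction that $K^i_U-K^j_U\le3\eps$ at each finite time $U$ as above. This is clear for $U=0$. If it holds and $S<\infty$, then $S>U$, and the bound on the jumps gives
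\begin{equation}\label{eq.gap}
\delta\le K^i_S-K^j_S\le\delta+\eps.
\end{equation}
So $X^j_S\le c-\delta+2\eps<c$, and $R>S$. If $R<\infty$, then $K^j_R\le K^j_{R-}+\eps\le c+2\eps\le K^i_R+3\eps$, which completes the induction. Consequently, for $t\in[S,R)$ with $t<\zeta$,
\begin{equation}\label{eq.wait}
c-\delta-2\eps\le M_S\le M_t\le c+\eps,\qquad K^i_t\ge c-\eps.
\end{equation}
Outside the waiting periods, the curve being followed exceeds $M$ by less than $\delta$. Thus $|X^\delta-M|\le2\delta$ on $[0,\zeta)$.

Fix an integer $m\ge1$, and let $y:=k-1/m$ and $\delta\le1/m$. Let $B_\delta$ be the event that $M_{\zeta-}\le y$ and that $\zeta$ belongs to one of the intervals $(S,R]$. If $\zeta$ belongs to none of them, then $X^\delta=X^i$ on $[\zeta,\infty)$ for an index $i$ with $K^i_{\zeta-}\le M_{\zeta-}+\delta$. The second term of $d(X^\delta,M)$ is then at most $\eps+k\delta$. If $M_{\zeta-}>y$, that term is at most $k/m$. Therefore
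\begin{equation}\label{eq.d}
d(X^\delta,M)\le(k+3)/m\quad\text{on }\{\eps<\delta/3\}\setminus B_\delta.
\end{equation}

\emph{Step 3: choice of $\delta$.} Let $W_\delta$ be the set of those $t<\zeta$ that lie in a waiting period and satisfy $M_t\le y$. By \eqref{eq.comp}, $\Pa[B_\delta]=\expec|W_\delta|$, where $|\cdot|$ denotes Lebesgue measure. We show that the sets $W_\delta$ for very different values of $\delta$ are almost disjoint.

Let $\delta'<\delta$, and work on $\{\eps<\delta'/3\}$. Let $t\in W_\delta\cap W_{\delta'}$ lie in the waiting period $[S,R)$ of $X^\delta$, with $c$ and $i$ as above, and in the waiting period $[S',R')$ of $X^{\delta'}$. If $S'\le S$, then \eqref{eq.wait} for $\delta'$ gives $0\le M_t-M_S\le M_t-M_{S'}\le2\delta'$. If $S'>S$, then \eqref{eq.gap} for $\delta'$ and \eqref{eq.wait} for $\delta$ give
\[
c+\eps\ge M_t\ge M_{S'}\ge K^i_{S'}-\delta'-\eps\ge c-\delta'-2\eps.
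\]
So $M_t$ lies in one of two intervals of length at most $2\delta'$, both determined by $[S,R)$. Summing over the waiting periods of $X^\delta$, we obtain
\[
|W_\delta\cap W_{\delta'}|\le\frac{2k}{\delta}\,w(M,y,2\delta')+\zeta\,\indic_{\{\eps\ge\delta'/3\}}.
\]
By (A3) for $M$, we can choose successively $1/m=\delta_1>\dots>\delta_m>0$, independent of $n$, such that $\limsup_n\expec|W_{\delta_a}\cap W_{\delta_b}|\le m^{-2}$ for $a<b$. For all large $n$ it follows that
\[
\sum_{a=1}^m\Pa[B_{\delta_a}]\le\expec[\zeta]+\sum_{a<b}\expec|W_{\delta_a}\cap W_{\delta_b}|\le2.
\]
By \eqref{eq.d}, for each large $n$ there is thus an $a$ with $\Pa[d(X^{\delta_a},M)>(k+3)/m]\le3/m$. Letting $m$ tend to infinity slowly with $n$ gives (A1).
\end{proof}

\subsection{Compensation along a grid}\label{sect.grid}

\begin{lemma}\label{lem.grid}
There is an admissible sequence $(K^n)$ for which the processes $X^n$ in {\rm(A1)} are $\E$-martingales.
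\end{lemma}

\begin{proof}
Grid $n$ consists of the points $t_i=i2^{-n}$. Write $t^+:=t_{i+1}$ for $t\in[t_i,t_{i+1})$.

\emph{Step 1: one step has a small effect.} We claim that
\[
\eps_n:=\sup\big\{y-\E_t[y\indic_{\{\zeta>t^+\}}]:\ t<\zeta,\ y\in\Q\cap[0,k]\big\}\longrightarrow0
\]
in probability. By monotonicity in $y$ it suffices to treat a single $y$. Given $\eps>0$, let $T_n$ be the first $t<\zeta$ with $\E_t[y\indic_{\{\zeta>t^+\}}]\le y-\eps$, and let $A_n:=\{T_n<\zeta\le T_n^+\}$. By \eqref{eq.comp}, $\Pa[A_n]\le2^{-n}$. By right-continuity and locality, $\E_{T_n}[y\indic_{A_n^c}]\le y-\eps$ on $\{T_n<\infty\}$. Proposition~\ref{prop.basic}(c) shows that $\Pa[T_n<\infty]\to0$, which proves the claim. Approximation by simple variables yields, for $\Gcal_{t_i}$-measurable $\kappa\in[0,k]$,
\begin{equation}\label{eq.step}
\kappa-\eps_n\le\E_t[\kappa\indic_{\{\zeta>t_{i+1}\}}]\le\kappa\qquad\text{for }t_i\le t<t_{i+1}\wedge\zeta.
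\end{equation}

\emph{Step 2: the scheme.} Put $\kappa_0=1$. We say that step $i$ is \emph{performed} if all earlier steps were performed, $t_i<\zeta$, and $\E_{t_i}[k\indic_{\{\zeta>t_{i+1}\}}]\ge\kappa_i$. In that case let
\[
\kappa_{i+1}:=k\wedge\inf\{y\in\Q_+:\E_{t_i}[y\indic_{\{\zeta>t_{i+1}\}}]\ge\kappa_i\}.
\]
This variable is $\Gcal_{t_i}$-measurable. Approximating it from both sides by simple variables gives $\E_{t_i}[\kappa_{i+1}\indic_{\{\zeta>t_{i+1}\}}]=\kappa_i$. Since $\Pa[\zeta\le t_{i+1}|\Gcal_{t_i}]>0$, strict monotonicity gives $\kappa_{i+1}>\kappa_i$. For $t\in[t_i,t_{i+1})$ define
\[
X^n_t:=\E_t[\kappa_{i+1}\indic_{\{\zeta>t_{i+1}\}}],\qquad K^n_t:=\kappa_i.
\]
If $i$ is the first step not performed, put $X^n_t:=\kappa_i\indic_{\{\zeta>t_i\}}$ and $K^n_t:=k$ for all $t\ge t_i$.

Then $K^n$ is a curve and $X^n$ is an $\E$-martingale with $X^n_0=1$. If the scheme halts at some $t_i<\zeta$, then $K^n_{\zeta-}=k$, and $k-\kappa_i\le\eps_n$ by \eqref{eq.step}. Otherwise $X^n=0$ on $[\zeta,\infty)$. Using \eqref{eq.step} again, we get $d(X^n,K^n)\le\eps_n$ and $\Delta(K^n)\le2\eps_n$. This proves (A1) and (A2).

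\emph{Step 3: if {\rm(A3)} fails, the curves stay in disjoint narrow bands.} Suppose that (A3) fails. Since $w\le\zeta$, there are $\delta>0$, dyadic numbers $s<t$ and constants $\eta_n\downarrow0$ such that, along a subsequence,
\[
A'_n:=\{K^n_t<k,\ K^n_t-K^n_s\le\eta_n\}\quad\text{satisfies}\quad\Pa[A'_n]\ge2\delta.
\]
Fix dyadic numbers $s<r_1<r_2<t$. We keep only the indices of the subsequence whose grid contains these four points.

By Fatou's lemma, $D:=\{\limsup_n\Pa[A'_n|\Gcal_s]>\delta\}$ has positive probability. On $D$, let $c$ be the lower limit of $K^n_s$ along those $n$ for which $\Pa[A'_n|\Gcal_s]>\delta$. Let $\nu_j$ be the least such $n>\nu_{j-1}$ with $|K^n_s-c|\le1/j$, where $\nu_0=0$. Off $D$, put $c=1$ and let $(\nu_j)$ enumerate the subsequence. These variables are $\Gcal_s$-measurable. For some constants $\alpha_j\to0$, on a subset of $D$ of probability at least $\delta\Pa[D]$ we have
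\[
K^{\nu_j}_t<k\quad\text{and}\quad|K^{\nu_j}-c|\le\alpha_j\text{ on }[s,t].
\]
On this subset $K^{\nu_j}_{r_1}<K^{\nu_j}_{r_2}$, so $K^{\nu_j}_{r_1}<c$ or $K^{\nu_j}_{r_2}>c$. One of the two alternatives carries at least half of the probability for infinitely many $j$.

Pass to a subsequence and relabel, which preserves $\nu_j\ge j$. We obtain constants $1>\alpha_j>\beta_j>\alpha_{j+1}$ with the following property. In the first alternative put $[u,v]=[s,r_1]$ and $I_j=[c-\alpha_j,c-\beta_j]$. In the second put $[u,v]=[r_2,t]$ and $I_j=[c+\beta_j,c+\alpha_j]$. Then the events
\[
C_j:=D\cap\{K^{\nu_j}_v<k,\ K^{\nu_j}_r\in I_j\text{ for all }r\in[u,v]\}
\]
satisfy $\inf_j\Pa[C_j]>0$. The bands $I_j=:[a_j,b_j]$ are disjoint, and their order is deterministic.

\emph{Step 4: passing through the bands in increasing order.} Let $T_j$ be the first point $t_i\ge u$ of grid $\nu_j$ at which the following statement about scheme $\nu_j$ is false: $D$ occurs, $t_i<v$, step $i$ is performed, and $\kappa_i,\kappa_{i+1}\in I_j$. Since $\kappa_{i+1}$ is $\Gcal_{t_i}$-measurable, $T_j$ is a stopping time. On $C_j$ we have $T_j=v<\zeta$. By \eqref{eq.comp}, $\Pa[u<\zeta\le T_j]\ge(v-u)\Pa[C_j]$, so the event
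\[
H:=\{u<\zeta\le T_j\text{ for infinitely many }j\}
\]
has positive probability. If $S\ge u$ is a stopping time with values in grid $\nu_j$, then locality and the martingale property of the $X^n$ give
\begin{equation}\label{eq.band}
S<\zeta\quad\text{and}\quad\E_S[b_j\indic_{\{\zeta>T_j\}}]\ge a_j\qquad\text{on }\{S<T_j\}.
\end{equation}

Given $m\le m'$, list the indices $m,\dots,m'$ as $j_1,\dots,j_p$ in increasing order of their bands. Put $U_0=u$. Let $S_l$ be the first point of grid $\nu_{j_l}$ in $[U_{l-1},\infty)$, and let $U_l:=S_l\vee T_{j_l}$. Define
\[
G_0:=\emptyset,\qquad G_l:=G_{l-1}\cup\{S_l<\zeta\le U_l\}\in\Gcal_{U_l}.
\]
Then
\[
\E_{S_l}[b_{j_l}\indic_{G_l^c}]\ge a_{j_l}\indic_{G_{l-1}^c}.
\]
Indeed, on $\{S_l<T_{j_l}\}$ this is \eqref{eq.band}, and elsewhere $G_l$ coincides with $G_{l-1}\in\Gcal_{S_l}$. As $a_{j_l}\ge b_{j_{l-1}}$, iteration gives
\begin{equation}\label{eq.chain}
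\E_u[(c+\alpha_m)\indic_{G_p^c}]\ge c-\alpha_m.
\end{equation}
If $u<\zeta\le\max_{m\le j\le m'}T_j$ and $G_p$ does not occur, then $\zeta$ belongs to some $(U_{l-1},S_l]$. By \eqref{eq.comp}, this has probability at most $\sum_{j\ge m}2^{-j}$. We may therefore choose $m'=m'(m)$ so that $\Pa[H\setminus G_p]\to0$ as $m\to\infty$. Replace $G_p$ by the smaller event $G_p\cap H$ in \eqref{eq.chain} and pass to the limit. This gives $\E_u[c\indic_{H^c}]\ge c$. Since $c\ge1$ and $\Pa[H]>0$, strict monotonicity is contradicted. Hence (A3) holds.
\end{proof}

\subsection{Proof of Proposition~\ref{prop.sol}}\label{sect.sol}
\emph{Comparison.} The constant sequences $(K)$ and $(J)$ are admissible: (A1) and (A2) hold without error, and (A3) follows from strict increase and dominated convergence. By Lemma~\ref{lem.min}, for $M:=K\wedge J$ there are $[0,k]$-valued $\E$-submartingales $X^n$ with $X^n_0=1$ and $d(X^n,M)\to0$ in probability. Let $y\in(1,k)$ and $T:=\inf\{t:M_t>y\}\wedge\zeta$. Then $X^n_T\to y\indic_{\{M_{\zeta-}>y\}}$ in probability, and so
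\[
\E_0[y\indic_{\{M_{\zeta-}>y\}}]\ge1=\E_0[y\indic_{\{K_{\zeta-}>y\}}].
\]
The equality is optional stopping for the solution $K$. Since $M\le K$, the two events coincide. Hence $M_{\zeta-}=K_{\zeta-}$. Now \eqref{eq.comp} gives $\expec[\int_0^\zeta(K_t-M_t)dt]=0$, and $K\le J$ on $[0,\zeta)$ follows by continuity.

\smallskip
\emph{Existence. Step 1: a convergent sequence of minima.} Take $K^n$ and $X^n$ from Lemma~\ref{lem.grid}. Along a subsequence, $\indic_{\{K^n_t\le y\}}$ converges weakly in $L^2$ to some $\Gcal_t$-measurable $\pi_{t,y}\in[0,1]$, for all dyadic $t$ and rational $y$. Put
\[
\bar K_t:=\inf\{y\in\Q:\pi_{t,y}>0\},\qquad K_t:=\inf\{\bar K_q:q>t,\ q\text{ dyadic}\}.
\]
Since $\pi_{t,y}$ is non-decreasing in $y$ and non-increasing in $t$, the process $K$ is a curve. Using weak convergence $p$ times, we find
\[
\lim_{n_1}\cdots\lim_{n_p}\Pa\Big[\Big\{\min_{i\le p}K^{n_i}_t>y\Big\}\,\triangle\,\{\pi_{t,y}=0\}\Big]=\expec\big[(1-\pi_{t,y})^p\indic_{\{\pi_{t,y}>0\}}\big].
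\]
The right-hand side tends to zero as $p\to\infty$.

For fixed $p$, choose a sequence of $p$-tuples, with all entries tending to infinity, that realizes these countably many iterated limits. The corresponding curves $\min_iK^{n_i}$ form an admissible sequence, by $p-1$ applications of Lemma~\ref{lem.min}. Moreover $\min_iX^{n_i}$ is an $\E$-supermartingale, and
\[
d\big(\min\nolimits_iX^{n_i},\min\nolimits_iK^{n_i}\big)\le2\max\nolimits_id(X^{n_i},K^{n_i}).
\]
Select a sufficiently late term for each $p$. We obtain curves $M^p$, $\E$-submartingales $Y^p$ and $\E$-supermartingales $Z^p$, with values in $[0,k]$ and $Y^p_0=Z^p_0=1$, such that
\[
d(Y^p,M^p)+d(Z^p,M^p)+\Delta(M^p)\to0,\qquad M^p_t\to\bar K_t\ \text{ for all dyadic }t,
\]
in probability. Passing to a subsequence, we may assume that the convergence is almost sure. Then $M^p_t\to K_t$ outside a countable set of times, and \eqref{eq.comp} gives $M^p_{\zeta-}\to K_{\zeta-}$ in $L^1$.

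For every stopping time $T$ we have $\E_0[Z^p_T]\le1\le\E_0[Y^p_T]$. Hence, for stopping times $T_p$ and along any subsequence,
\begin{equation}\label{eq.sandwich}
Y^p_{T_p}\to\xi\text{ and }Z^p_{T_p}\to\xi\text{ in probability}\quad\Longrightarrow\quad\E_0[\xi]=1.
\end{equation}

\emph{Step 2: the martingale property.} Put $\Lambda:=K\indic_{[0,\zeta)}$ and, for $y\in(1,k)$, $\theta_y:=\inf\{t:K_t>y\}\wedge\zeta$. Let $T\le\theta_y$ be a stopping time and $T^m:=2^{-m}(\lfloor2^mT\rfloor+1)$. As $p\to\infty$, both $Y^p_{T^m}$ and $Z^p_{T^m}$ converge in probability to $\bar K_{T^m}$ on $\{T^m<\zeta\}$. They converge to $0$ on $\{T=\zeta\}$, because $K_{\zeta-}\le y<k$ there. The remaining event $\{T<\zeta\le T^m\}$ has probability at most $2^{-m}$, and $\bar K_{T^m}\to K_T$. A diagonal choice in \eqref{eq.sandwich} gives $\E_0[\Lambda_T]=1$. Thus $K_0=1$, and $\Lambda^{\theta_y}$ is an $\E$-martingale by Proposition~\ref{prop.basic}(d).

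\emph{Step 3: continuity.} Let $y\in(1,k)$ satisfy $\Pa[K_{\zeta-}=y]=0$, and take $T_p:=\inf\{t:M^p_t>y\}\wedge\zeta$. Since $M_0^p\to1$ and $\Delta(M^p)\to0$, \eqref{eq.sandwich} applies with
\[
\xi=y\indic_{\{K_{\zeta-}>y\}}=y\indic_{\{\theta_y<\zeta\}}.
\]
Now $\xi\le\Lambda_{\theta_y}$ and $\E_0[\xi]=1=\E_0[\Lambda_{\theta_y}]$. So $K_{\theta_y}=y$ on $\{\theta_y<\zeta\}$. This holds for a countable dense set of levels $y$, and therefore $K$ has no jump before $\zeta$.

\emph{Step 4: strict increase.} For rational $s\ge0$ and $y\in(1,k)$, put $A:=\{s<\zeta,\ K_s<y\}$ and $T:=\inf\{t>s:K_t>K_s\}\wedge\zeta$. On $A$ we have $T\le\theta_y$, hence $K_s=\E_s[K_s\indic_{\{T<\zeta\}}]$. Thus $T<\zeta$ on $A$. By \eqref{eq.comp},
\[
\expec[(T-s)\indic_A]=\Pa[A\cap\{T=\zeta\}]=0.
\]
So $K$ is strictly increasing on $\{t<\zeta:K_t<k\}$.

We have shown that $K\wedge y$ is a $y$-solution for every $y\in(1,k)$. As $k$ was arbitrary, existence follows.\qed

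\subsection{Proof of Theorem~\ref{thm.main}}\label{sect.proof}
We return to the original meaning of $\E_t$. Lemma~\ref{lem.direct} gives (I)$\Rightarrow$(II), the identity $L_{\rho-}=L^*_\infty$ and formula \eqref{eq.rep}.

\smallskip
(II)$\Rightarrow$(I): For rational $k>1$, let $K^{(k)}$ be the $k$-solution and put $\theta_k:=\inf\{t:K^{(k)}_t=k\}\wedge\zeta$. By uniqueness, $K^{(k)}\wedge j=K^{(j)}$ on $[0,\zeta)$ for $j<k$. Let $\xi:=\sup_kK^{(k)}_{\zeta-}$. By strict increase, $\{\theta_k<\zeta\}=\{\xi>k\}$. The $\bf F$-stopping time $\tau_k:=\sigma_{\theta_k}$ is finite exactly on this event, and the martingale property of the solutions gives
\begin{equation}\label{eq.cons}
\E_0[k\indic_{\{\xi>k\}}]=1,\qquad\E_{\tau_j}[k\indic_{\{\xi>k\}}]=j\indic_{\{\xi>j\}}\quad(j<k).
\end{equation}
In particular $\E_0[k\indic_{\{\xi=\infty\}}]\le1$ for all $k$. By (E5), $\xi<\infty$, so $\tau_k=\infty$ eventually. By \eqref{eq.cons}, the rule
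\[
L^{\tau_k}:=\E_\cdot[k\indic_{\{\xi>k\}}]
\]
consistently defines a non-negative local $\E$-martingale with $L_0=1$ and $L_\infty=0$.

We have $L^*_\infty\le\xi$, and $L^*_{\tau_k}=k$ for every rational $k\in(1,\xi)$. So the range of the monotone process $L^*$ is dense in $[1,\xi]$, and $L^*$ is continuous. Thus $L\in\Mcal_0(\E)$ and $L^*_\infty=\xi$. As $k$ increases to $\xi$ from below, $\theta_k$ increases to $\zeta$ from below. Lemma~\ref{lem.direct}(a), applied to $L$ and to $N$, yields
\[
\rho_L=\lim_{k\uparrow\xi}\tau_k=\lim_{t\uparrow\zeta}\sigma_t=\rho.
\]

\smallskip
\emph{Uniqueness and comparison.} Let $L$ be any element of $\Mcal_0(\E)$ with $\rho_L=\rho$, and put $J_t:=L^*_{\sigma_t}$. By Lemma~\ref{lem.flat}, on almost every path $L^*=f(N^*)$ for an increasing homeomorphism $f:[1,N^*_\infty]\to[1,L^*_\infty]$. Therefore $J_t=f(e^{t\wedge\zeta})$ starts from one, is continuous, and is strictly increasing on $[0,\zeta]$. Also
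\begin{equation}\label{eq.back}
L^*_s=J_{\log N^*_s},\qquad s\in[0,\infty].
\end{equation}
Since $N=N^*$ at $\sigma_t$ when this time is finite, Lemma~\ref{lem.direct}(b) gives $L_{\sigma_t}=J_t\indic_{\{t<\zeta\}}$. By \eqref{eq.doob}, $J\wedge k$ is a $k$-solution for every $k>1$. Proposition~\ref{prop.sol} and \eqref{eq.back} show that $\rho$ determines $L^*$, and hence $L$ by \eqref{eq.doob}.

Finally, let $J'$ be associated in the same way with $L'\in\Mcal_0(\E')$. Since $\E\le\E'$, the curve $J\wedge k$ is a $k$-subsolution for $\E'$, while $J'\wedge k$ is a $k$-solution. Thus $J'\le J$, and \eqref{eq.back} gives $(L')^*\le L^*$.\qed

\appendix
\section{Basic properties of nonlinear expectations}
For translation invariant expectations, regular versions and optional sampling are established in \cite{BY}. We give a proof that uses only (E1)--(E4).

\begin{proposition}\label{prop.basic}
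\begin{itemize}
\item[(a)] For $\xi\in L^\infty(\Fcal)$, the process $\E_\cdot[\xi]$ has a \cadlag version, with limit $\xi$ at infinity.
\item[(b)] Properties {\rm(E1)}, {\rm(E2)} and monotonicity hold at stopping times. If $\xi\le\eta$, then $\xi=\eta$ on $\{\E_T[\xi]=\E_T[\eta]\}$. For uniformly bounded sequences, $\E_T$ preserves almost sure convergence and convergence in probability.
\item[(c)] If $\Pa[A_n]\to0$ and $a,b\in\R$, then $\sup_t|\E_t[a+b\indic_{A_n}]-a|\to0$ in probability.
\item[(d)] Let $X$ be a bounded adapted \cadlag process with a limit at infinity. If $\E_0[X_T]=X_0$ for all stopping times $T$, then $X$ is an $\E$-martingale.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: continuity.} Let $\xi_n\to\xi$ boundedly and monotonically. Then $\lim_n\E_t[\xi_n]$ and $\E_t[\xi]$ are ordered and have the same image under $\E_0$, so they are equal. Bounded almost sure convergence follows by comparison with $\inf_{m\ge n}\xi_m$ and $\sup_{m\ge n}\xi_m$. Convergence in probability follows by taking subsequences.

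Let $\D$ be the set of non-negative dyadic numbers. Call a stopping time \emph{simple} if it takes finitely many values in $\D\cup\{\infty\}$. For such $T$, put $\E_T:=\E_q$ on $\{T=q\}$, where $\E_\infty$ is the identity. Locality and backward induction extend (E1), (E2) and monotonicity to simple times.

\emph{Step 2: a maximal estimate.} Let $A_n$ decrease to a null set. We claim that
\begin{equation}\label{eq.max}
\sup_{q\in\D}|\E_q[a+b\indic_{A_n}]-a|\to0\quad\text{a.s.}
\end{equation}
We treat $b>0$; the other case is symmetric. Let $\eps>0$, and let $B$ be the event that the supremum exceeds $\eps$ for every $n$. Stop at the first point of a finite subset of $\D$ at which $\E_q[a+b\indic_{A_n}]>a+\eps$, and let the subset increase to $\D$. This gives $\E_0[a+\eps\indic_B]\le\E_0[a+b\indic_{A_n}]$. The right-hand side tends to $a$, so $\Pa[B]=0$ by (E3).

\emph{Step 3: upcrossings.} Let $X_q=\E_q[\xi]$ for $q\in\D$. Fix $a<b$ and $C>\|\xi\|_\infty+|a|$, and put $H_q:=\{X_r\ge a\text{ for all }r\in\D,\ r\ge q\}$. Stopping at the first value below $a$, again along finite sets, gives
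\begin{equation}\label{eq.up}
X_q\le\E_q[a+C\indic_{H_q}].
\end{equation}
Let $U_t$ count the passages of $X$ from $(-\infty,a)$ to $(b,\infty)$ on $\D\cap[0,t)$. The times $T_n:=\inf\{t:U_t\ge n\}$ and $T:=\sup_nT_n$ are stopping times, and $\{U_\infty=\infty\}$ is contained in the union of
\[
B:=\{T_n<T\text{ for all }n\}\quad\text{and}\quad B':=\{T_n=T<\infty\text{ for some }n\}\in\Fcal_T.
\]
On $B$ there are infinitely many passages in every left neighbourhood of $T$. So on $\{T_n<q<T\}\in\Fcal_q$, the event $H_q$ implies $A_n:=\{T_n<T\}\setminus B$, and $A_n\downarrow\emptyset$. By \eqref{eq.up}, locality and \eqref{eq.max}, $\limsup_{q\uparrow T}X_q\le a$ on $B$. Hence $\Pa[B]=0$.

On $B'$ there are infinitely many passages in every right neighbourhood of $T$. So the events $A'_n:=B'\cap\{X_r\ge a\text{ for all }r\in\D,\ r\ge T+1/n\}$ decrease to $\emptyset$. On $B'\cap\{T<q<T+1/n\}\in\Fcal_q$, the event $H_q$ implies $A_n'$. As before, $\limsup_{q\downarrow T}X_q\le a$ on $B'$, and $\Pa[B']=0$.

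\emph{Step 4: conclusion.} By Step 3, $X$ has one-sided limits along $\D$ at every point, including infinity. By Step 1, $\E_t[X_\infty]=\E_t[\xi]$ for all $t$. Hence $\E_0[\indic_AX_\infty]=\E_0[\indic_A\xi]$ for $A\in\bigcup_t\Fcal_t$, and for all $A\in\Fcal$ by (E4) and the monotone class theorem. The choices $A=\{X_\infty<\xi\}$ and $A=\{X_\infty>\xi\}$ give $X_\infty=\xi$. Similarly $X_{t+}=\E_t[X_{t+}]=\E_t[\xi]$. This proves (a). Statement (c) follows from \eqref{eq.max}, by passing to subsequences with $\sum_n\Pa[A_n]<\infty$ and replacing $A_n$ with $\bigcup_{m\ge n}A_m$.

For a stopping time $T$, let $T^n:=2^{-n}(\lfloor2^nT\rfloor+1)$ on $\{T<n\}$ and $T^n:=\infty$ elsewhere. Then $\E_T[\xi]=\lim_n\E_{T^n}[\xi]$. This gives (E1) and monotonicity at $T$, as well as $\E_0\circ\E_T=\E_0$. Continuity of $\E_T$ follows as in Step 1. For $S\le T$, let $m\to\infty$ and then $n\to\infty$ in $\E_{S^m}\circ\E_{T^n}=\E_{S^m}$, $m\ge n$, to obtain (E2). If $\xi\le\eta$ and $A=\{\E_T[\xi]=\E_T[\eta]\}$, then $\E_0[\indic_A\xi]=\E_0[\indic_A\eta]$, so $\xi=\eta$ on $A$. This proves (b).

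For (d), put $\eta=\E_t[X_\infty]$. Let $T=\infty$ on $\{\eta<X_t\}$ and $T=t$ elsewhere. Then $\E_0[\eta\wedge X_t]=\E_0[X_T]=\E_0[X_t]$, so $\eta\ge X_t$. The opposite inequality is proved in the same way.
\end{proof}

\end{document}
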